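\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tp}{top}

\title[Torsion in configuration spaces of finite complexes]{Torsion in the cohomology of configuration spaces of finite complexes}
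\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how the integral cohomology of the space of $n$ unordered points in a connected finite simplicial complex depends on $n$. In each cohomological degree, the transfer maps make these groups into a module over the divided power algebra. We show that this module is the direct sum of a finitely presented module and a relatively free module of polynomial growth. It follows that the isomorphism type of the group is given by one formula for all large $n$, and that the exponent of its torsion is bounded by a polynomial in $n$. Away from finitely many primes, we compute the torsion exactly: it is a sum of cyclic groups whose orders are binomial coefficients, read off from the rational classes killed by the transfer. The integral behavior was previously understood for manifolds and for graphs. The structure theorem and the exponent bound both fail for disconnected complexes.
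\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a topological space, and let $B_n(X)$ be the space of $n$-element subsets of $X$. A basic problem is to describe the abelian group $\rH^i(B_n(X);\bZ)$, with $i$ fixed, as a function of $n$. The shape of the answer is known for two classes of compact spaces, and the two shapes are quite different. If $X$ is a connected manifold then the group needs only a bounded number of generators, but its torsion can have unbounded exponent. For example,
\begin{equation} \label{eq:sphere}
\rH^2(B_n(S^2);\bZ) \cong \bZ/(2n-2)
\end{equation}
for $n \ge 2$, as one sees from the presentation of the sphere braid group \cite{fvb}. If $X$ is a graph then the torsion has bounded exponent, but the number of generators typically grows like a polynomial in $n$.

In this paper we solve the problem for all connected finite simplicial complexes. The main point is that the two kinds of behavior do not mix: the cohomology is a direct sum of one part of each kind.

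\subsection{Summary of results}

Throughout, $X$ is a connected finite simplicial complex of positive dimension and $\bk$ is a commutative noetherian ring. Put
\begin{displaymath}
\Gamma^i(X;\bk) = \bigoplus_{n \ge 0} \rH^i(B_n(X);\bk).
\end{displaymath}
We call $n$ the {\bf weight}. Configurations of $n+a$ points with $a$ of them marked form a finite cover of $B_{n+a}(X)$, and this cover maps to $B_n(X)$ by forgetting the marked points. Pull-back followed by transfer gives an operator $x^{[a]}$ of weight $a$ on $\Gamma^i(X;\bk)$. These operators satisfy $x^{[a]} x^{[b]}=\binom{a+b}{a} x^{[a+b]}$, so $\Gamma^i(X;\bk)$ is a graded module over the divided power algebra $\bD=\bigoplus_{a \ge 0} \bk x^{[a]}$.

Call a vertex of $X$ {\bf bivalent} if its link consists of two points. Let $\delta_i(X)$ be the largest number of components that one can obtain by deleting from $X$ at most $i$ vertices, none of them bivalent. Our main result is:

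\begin{theorem} \label{thm:main}
For each $i \ge 0$ there is an isomorphism of graded $\bD$-modules
\begin{displaymath}
\Gamma^i(X;\bk) \cong T \oplus \bigoplus_{d=1}^{\delta_i(X)-1} V_d \otimes_{\bk} \bD[z_1, \ldots, z_d],
\end{displaymath}
where $T$ is a finitely presented graded $\bD$-module, each $V_d$ is a finitely generated graded $\bk$-module, and the variables $z_j$ have weight~$1$.
\end{theorem}

Taking $\bk=\bZ$, we obtain a formula for the groups themselves.

\begin{theorem} \label{thm:formula}
Fix $i \ge 0$. There are finitely generated abelian groups $A_1, \ldots, A_r$, integer-valued polynomials $P_1, \ldots, P_r$, and functions $f_1, \ldots, f_s$ such that
\begin{displaymath}
\rH^i(B_n(X);\bZ) \cong \bigoplus_{k=1}^r A_k^{\oplus P_k(n)} \oplus \bigoplus_{l=1}^s \bZ/f_l(n)
\end{displaymath}
for all $n \gg 0$. Each $f_l$ is a positive periodic function times a (possibly empty) product of distinct factors $n-m$, with $m \in \bN$. The same statement holds for homology.
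\end{theorem}

Up to bounded torsion, the second sum is determined by rational cohomology. Over $\bQ$, the ring $\bD$ is the polynomial ring in $x=x^{[1]}$.

\begin{theorem} \label{thm:torsion}
The $x$-power torsion submodule of $\Gamma^i(X;\bQ)$ is finite dimensional. Write it as $\bigoplus_l \bQ[x]/(x^{b_l})$, with the $l$th generator in weight $a_l$, and let $a$ be the maximum of the $a_l+b_l$ (or $0$ if there are none). Then there is an integer $c \ge 1$ such that for every $n \ge a$ there is a homomorphism
\begin{displaymath}
\bigoplus_l \bZ \Big/ \binom{n-a_l}{b_l} \longrightarrow \rH^i(B_n(X);\bZ)_{\mathrm{tors}}
\end{displaymath}
whose kernel and cokernel are killed by $c$. In particular:
\begin{enumerate}
\item[(a)] For $n \ge a$, the torsion of $\rH^i(B_n(X);\bZ)$ is killed by $c \cdot n(n-1) \cdots (n-a+1)$.
\item[(b)] The exponent of this torsion is bounded independently of $n$ if and only if $x$ is injective on $\Gamma^i(X;\bQ)$.
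\end{enumerate}
\end{theorem}

For instance, $\rH^2(B_n(S^2);\bQ)$ is nonzero only for $n=1$, and this one class accounts for the factor $n-1$ in \eqref{eq:sphere}. The theorem also controls all characteristics at once. Write $\beta_i(n;p)$ for the $i$th Betti number of $B_n(X)$ over a field of characteristic $p \ge 0$.

\begin{corollary} \label{cor:primes}
Fix $i \ge 0$.
\begin{enumerate}
\item[(a)] There is an integer $C$ such that $0 \le \beta_i(n;p)-\beta_i(n;0) \le C$ for all $n>C$ and all primes $p>C$. For such $n$ and $p$, the difference vanishes unless $n$ is congruent modulo $p$ to one of $0, 1, \ldots, C$.
\item[(b)] For every prime $p$, the function $\beta_i(n;p)$ eventually differs from a single polynomial by a periodic function whose period is a power of $p$.
\end{enumerate}
\end{corollary}

Connectedness is essential. By \eqref{eq:sphere}, the group $\rH^2(B_n(S^2 \amalg S^2);\bZ)$ contains $\bZ/(2m-2)$ for all $2 \le m \le n$. It therefore has $p$-torsion for every prime $p<n$, and the exponent of its torsion grows exponentially. If we join the two spheres at a point, the $n+1$ ways of dividing a configuration between them still make the rank grow linearly (Example~\ref{ex:wedge}). By Theorem~\ref{thm:torsion}, however, the exponent now grows at most polynomially, in every degree.

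Compactness is less important: the results apply to every connected real or complex algebraic variety of positive dimension (Remark~\ref{rmk:variety}).

\subsection{Relation to previous work}

For open manifolds, integral homological stability is due to McDuff \cite{mcduff} and Segal \cite{segal}. For closed manifolds, Church \cite{church} and Randal-Williams \cite{rw} proved rational stability. Periodicity modulo $p$ was found by Cantero--Palmer \cite{cp} and Nagpal \cite{nagpal}, and sharpened by Kupers--Miller \cite{km}. The closest integral result is due to Nagpal and Snowden \cite{ns-period}: for a manifold satisfying mild hypotheses, $\rH^i(B_n;\bk)$ agrees for $n \gg 0$ with the weight $n$ piece of a finitely presented $\bD$-module. A connected triangulated manifold has $\delta_i=1$, so for compact ones Theorem~\ref{thm:main} recovers this. Tosteson \cite{tosteson} extended representation stability over a field from manifolds to spaces without local cut points.

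For graphs, An, Drummond-Cole, and Knudsen \cite{adk1,adk2} showed that integral homology is finitely generated over the polynomial ring on the edges, extending work of Ramos \cite{ramos} on trees. They also found the exact degree of growth, and $\delta_i(X)$ is modeled on the invariant that they and Ramos use. Torsion of every order occurs already for graphs \cite{rwaw}, so no one constant $c$ works for all $X$ and $i$ in Theorem~\ref{thm:torsion}.

The authors of \cite{adk2} ask whether edge stabilization has an analogue for higher dimensional cells, and note that the direct generalization is obstructed. Theorem~\ref{thm:main} supplies the structure that one would want from such a theory, in the form that \eqref{eq:sphere} allows. It does not produce stabilization maps on $B_n(X)$: the variables $z_j$ depend on choices. We know of no earlier description of the dependence of the integral groups on $n$ that covers arbitrary finite complexes.

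\subsection{Overview of the proof}

Delete all vertices of $X$. What remains has finitely many components, and its configuration spaces are homologically stable in each component separately. Putting the vertices back gives an iterated mapping cone, which for a graph is the reduced \'Swi\c{a}tkowski complex \cite{swiat,adk1}.

There are two obstacles to using this cone. First, in dimension at least two its differential does not commute with stabilization, so it is not a complex of modules over a polynomial ring. Second, the transfers in the separate components do not survive the gluing. Even if they did, they would generate a divided power algebra in several variables, and over $\bZ$ such an algebra is not coherent \cite[\S 4.6]{ns-dp}.

We get around this by showing that, in a range of degrees, the differential is a differential operator of bounded order in the stabilization maps. This lets us filter the cone by order of vanishing along diagonals. There is one graded piece for each partition of the set of components. The piece for the partition with one block involves a single variable, and there we use the theorem of Nagpal and Snowden that $\bD$ is coherent \cite{ns-dp}. Every other piece is free over a polynomial ring, and this freeness forces the filtration to split.

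\subsection{Notation and terminology}

A {\bf chain complex} is always a complex of free abelian groups in non-negative degrees, with an additional grading by non-negative weights. We form its cohomology one weight at a time, and take the direct sum. An {\bf operator} is an additive endomorphism that is homogeneous for both gradings. We write $\rC_*(Y)$ for the normalized singular chains of a space $Y$, and $\times$ for the shuffle product. We put $B(Y)=\coprod_n B_n(Y)$, and give chains on $B_n(Y)$ weight $n$. Homology has integer coefficients unless we say otherwise. We use multi-index notation and the Koszul sign rule.

\subsection{Outline}

In \S \ref{s:alg} we collect the algebra that we need. In \S \ref{s:model} we construct the chain model, and in \S \ref{s:fg} we prove stability away from the vertices. Theorem~\ref{thm:main} is proved in \S \ref{s:decomp}, and the remaining results in \S \ref{s:conseq}. We end with some open problems in \S \ref{s:prob}.

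\section{Algebraic preliminaries} \label{s:alg}

\subsection{Coactions}

Let $J$ be a finite set. A {\bf $J$-coaction} on a chain complex $N$ is a family of chain maps $\partial^{[a]} \colon N \to N$ of weight $-|a|$, for $a \in \bN^J$, such that
\begin{displaymath}
\partial^{[0]}=1, \qquad \partial^{[a]} \partial^{[b]}=\binom{a+b}{a} \partial^{[a+b]}.
\end{displaymath}
We record it as the map $\rho=\sum_a t^a \partial^{[a]}$ from $N$ to $N[t_j]_{j \in J}$. We write $N^{\rho}$ for the subcomplex of elements $m$ with $\rho(m)=m$, and call an operator {\bf invariant} if it commutes with $\rho$.

If $\pi$ is a partition of $J$, then identifying the variables in each block gives a $\pi$-coaction $\rho_{\pi}$. When $\pi$ has one block we call this the {\bf total coaction}. Its transpose makes $\rH^i(N;\bk)$ a graded $\bD$-module.

A {\bf system of coordinates} is a family of commuting chain maps $y_j \colon N \to N$ of weight~1, for $j \in J$, such that $\rho y_j=(y_j+t_j) \rho$. Part (a) of the next proposition is a form of Dold's splitting lemma \cite{dold}. A dual version appears in \cite[\S 3]{ns-period}.

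\begin{proposition} \label{prop:dold}
Let $N$ be a chain complex with a $J$-coaction and a system of coordinates.
\begin{enumerate}
\item[(a)] The natural map $\bZ[y_j]_{j \in J} \otimes N^{\rho} \to N$ is an isomorphism.
\item[(b)] Suppose $\# J=d+1$ and each $\rH_q(N)$ is finitely generated over $\bZ[y_j]$. Then each $\rH_q(N^{\rho})$ is a finitely generated abelian group, and $\rH^i(N;\bk) \cong V \otimes_{\bk} \bD[z_1, \ldots, z_d]$ as graded $\bD$-modules, where $V=\rH^i(N^{\rho};\bk)$ is finitely generated over $\bk$.
\item[(c)] Let $j \ne j'$, and let $\varphi \colon N \to N$ be a chain map that commutes with the coordinates and satisfies $\rho \varphi=(\varphi+t_j-t_{j'}) \rho$. Then $\varphi$ is injective on $\rH_*(N;A)$ for every abelian group $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Put $p(m)=\sum_a (-y)^a \partial^{[a]} m$. The binomial theorem gives
\begin{displaymath}
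\rho(p(m))=\sum_c ((-y-t)+t)^c \partial^{[c]} m=p(m), \qquad
\sum_a y^a p(\partial^{[a]} m)=\sum_c (y-y)^c \partial^{[c]} m=m.
\end{displaymath}
Thus the map is surjective. If $\sum_a y^a m_a=0$ with $m_a \in N^{\rho}$, then applying $\rho$ gives $\sum_a (y+t)^a m_a=0$. The terms of highest degree in $t$ show that all $m_a$ vanish.

(b) By (a), the group $\rH_q(N^{\rho})$ is the quotient of $\rH_q(N)$ by the $y_j$, and so it is finitely generated. Hence so is $V$. Number the coordinates $y_0, \ldots, y_d$. Then
\begin{displaymath}
N=\bZ[y_0] \otimes \bZ[y_1-y_0, \ldots, y_d-y_0] \otimes N^{\rho},
\end{displaymath}
and the total coaction involves only the first factor. The graded dual of $\bZ[y_0]$ with coefficients in $\bk$ is free of rank one over $\bD$. The result follows.

(c) The chain map $\varphi-(y_j-y_{j'})$ is invariant and commutes with the coordinates, so it has the form $1 \otimes \nu$ in the decomposition (a). Thus $\varphi$ acts on $\rH_*(N^{\rho};A)[y]$ as a polynomial that is monic in $y_j$.
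\end{proof}

\subsection{Finitely presented $\bD$-modules}

We use the following theorem of Nagpal and Snowden.

\begin{theorem}[{\cite[Theorem~4.1]{ns-dp}}] \label{thm:coh}
The divided power algebra $\bD$ in one variable over a commutative noetherian ring is coherent.
\end{theorem}

Thus kernels, cokernels, and extensions of finitely presented $\bD$-modules are finitely presented. For the rest of \S \ref{s:alg} we take $\bk=\bZ$ and fix a finitely presented graded $\bD$-module $T$ in non-negative weights. Write $T \otimes \bQ$ as the sum of a free $\bQ[x]$-module and modules $\bQ[x]/(x^{b_l})$ generated in weights $a_l$. Let $a$ be the maximum of the $a_l+b_l$, or $0$ if there are none.

\begin{proposition} \label{prop:binomial}
There is an integer $c \ge 1$ such that for each $n \ge a$ there is a homomorphism $\bigoplus_l \bZ/\binom{n-a_l}{b_l} \to (T_n)_{\mathrm{tors}}$ whose kernel and cokernel are killed by $c$.
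\end{proposition}

\begin{proof}
Let $T'$ be the sum of a free $\bD$-module and the modules $\bD/(x^{[b_l]})$, with ranks and weights chosen so that $T' \otimes \bQ \cong T \otimes \bQ$. Since $T'$ is finitely presented, a nonzero multiple of this isomorphism comes from a map $\varphi \colon T' \to T$. Its kernel and cokernel are torsion groups, and they are finitely generated over $\bD$ by Theorem~\ref{thm:coh}. They are therefore killed by one integer $c \ge 1$.

For $n \ge a$, the torsion subgroup of $T'_n$ is $\bigoplus_l \bZ/\binom{n-a_l}{b_l}$. If $m \in T_n$ is torsion then $cm=\varphi(m')$ for some $m'$, and $m'$ is torsion because $\ker(\varphi)$ is. Thus the restriction of $\varphi$ to torsion subgroups has the stated properties.
\end{proof}

In particular, $(T_n)_{\mathrm{tors}}$ is killed by $G(n)=c \cdot n(n-1) \cdots (n-a+1)$ for $n \ge a$. The next proof uses the known fact that a gcd of values of polynomials is a quasi-polynomial; see \cite{cls}.

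\begin{proposition} \label{prop:smith}
For $n \gg 0$ we have $T_n \cong \bZ^r \oplus \bigoplus_{l=1}^s \bZ/f_l(n)$, where $r$ and $s$ are constant and the $f_l$ have the form described in Theorem~\ref{thm:formula}.
\end{proposition}

\begin{proof}
A finite presentation of $T$ gives, for $n \gg 0$, a presentation matrix $\Phi(n)$ for $T_n$ of fixed size. Its entries are integer multiples of binomial coefficients $\binom{n-u}{v}$, and so are polynomials in $n$. Let $s$ be its rank over $\bQ(n)$.

Fix $l \le s$. Write the $l \times l$ minors as $g_l q_k/N$, where $g_l \in \bQ[n]$ is their monic gcd, $N \ge 1$ is an integer, and $q_k \in \bZ[n]$. The ideal of $\bZ[n]$ generated by the $q_k$ contains an integer $e \ge 1$, so $\gcd_k q_k(n)$ depends only on $n$ modulo $e$. Hence, for $n \gg 0$, the gcd of the $l \times l$ minors of $\Phi(n)$ is $g_l(n)$ times a positive periodic function with rational values.

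The $l$th invariant factor $f_l(n)$ of $\Phi(n)$ is therefore such a periodic function times the polynomial $h_l=g_l/g_{l-1}$, where $g_0=1$. Since $f_l(n)$ divides $G(n)$, the rational function $G/h_l$ has bounded denominators at all large integers, and so is a polynomial. Thus $h_l$ is a product of distinct factors $n-m$ with $0 \le m<a$.
\end{proof}

\section{A chain model} \label{s:model}

\subsection{Ends}

Let $\cV$ be the set of vertices of $X$, put $U=X \setminus \cV$, and let $J$ be the set of components of $U$. For $v \in \cV$, let $cL_v$ be the set where the barycentric coordinate of $v$ is at least $2/3$. These sets are disjoint, and $cL_v$ is a cone on a copy $L_v$ of the link of $v$. We write its points as $(\ell,s)$ with $\ell \in L_v$ and $s \in [0,\infty]$, where $s=0$ is the base and $s=\infty$ is $v$.

An {\bf end} $e$ at $v$ is a component $L_e$ of $L_v$. It lies in a component $j(e) \in J$. Let $\hgt_e \colon U \to [0,\infty)$ be the function equal to $s$ on $L_e \times [0,\infty)$ and to $0$ elsewhere. For $c \in B(U)$, let $\tp_e(c)$ be the maximum of $\{0\} \cup \hgt_e(c)$. Define
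\begin{displaymath}
\alpha_e \colon L_e \times B(U) \to B(U), \qquad \alpha_e(\ell,c)=c \cup \{(\ell, \tp_e(c)+1)\}.
\end{displaymath}
The maps $\alpha_e(\ell,-)$ and $\alpha_{e'}(\ell',-)$ commute when $e \ne e'$.

\subsection{Tight configurations}

We need adding points and forgetting points to be strictly compatible, and so we pass to a deformation retract. The {\bf gaps} of $c \in B(U)$ at $e$ are the differences between consecutive elements of $\{0\} \cup \hgt_e(c)$. Call $c$ {\bf tight} if all of its gaps, at all ends, are at most~1. Let $B^{\circ}(U)$ be the space of tight configurations. It is preserved by the maps $\alpha_e(\ell,-)$.

Let $r(c)$ be obtained from $c$ by changing heights so that each gap $g$ becomes $\min(g,1)$. A point of height $s$ in the end $e$ is moved to the height given by the measure of
\begin{displaymath}
[0,s] \cap \bigcup_{s' \in \{0\} \cup \hgt_e(c)} [s',s'+1],
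\end{displaymath}
so $r$ is continuous. It preserves equalities and strict inequalities among the heights in each end. Linear interpolation of heights thus shows that $r \colon B(U) \to B^{\circ}(U)$ is a deformation retraction. For a subset $S$ of $c$, identified with the corresponding subset of $r(c)$, we have
\begin{equation} \label{eq:tight}
r(r(c) \setminus S)=r(c \setminus S), \qquad r(\alpha_e(\ell,c) \setminus S)=\alpha_e(\ell, r(c \setminus S)).
\end{equation}
The first identity holds because $\min(\sum_k \min(g_k,1),1)=\min(\sum_k g_k,1)$. The second holds because the gap below the new point is still at least~1 after $S$ is removed.

Put $M=\rC_*(B^{\circ}(U))$. A chain $u \in \rC_*(L_e)$ acts on $M$ by $u \cdot m=(\alpha_e)_*(u \times m)$. This action has weight~1, and the actions at distinct ends commute in the graded sense.

A singular simplex $s$ of $B_n(U)$ is an unordered set of $n$ singular simplices of $U$, which we call its strands. For $a \in \bN^J$ and a simplex $s$ of $B^{\circ}(U)$, put
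\begin{displaymath}
\partial^{[a]} s=\sum_S r \circ (s \setminus S),
\end{displaymath}
where $S$ runs over the sets of strands having $a_j$ members in the component $j$, for each $j$. These maps commute with faces and degeneracies. By the first identity in \eqref{eq:tight}, they define a $J$-coaction $\rho$ on $M$.

\begin{lemma} \label{lem:weyl}
For $u \in \rC_*(L_e)$ we have $\rho u=(u+\epsilon(u) t_{j(e)}) \rho$, where $\epsilon$ is the augmentation.
\end{lemma}

\begin{proof}
Work first with the simplicial abelian groups spanned by singular simplices. A set of strands of $\alpha_e(\ell,s)$ either omits the new strand or contains it. By \eqref{eq:tight}, the sets of the first kind contribute $\alpha_e(\ell,\rho(s))$ to $\rho(\alpha_e(\ell,s))$. Those of the second kind contribute $t_{j(e)} \rho(s)$. The result follows because the shuffle product is natural for maps of simplicial abelian groups.
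\end{proof}

Choose a point $\ell_e \in L_e$ for each end, and let $\sigma_e$ be its action on $M$. The $\sigma_e$ are commuting chain maps, and $\rho \sigma_e=(\sigma_e+t_{j(e)}) \rho$.

\subsection{Restoring the vertices} \label{ss:restore}

Distinguish one end at each vertex. We call the other ends {\bf bridges}. For a bridge $b$, let $b^*$ be the distinguished end at the same vertex, and put
\begin{displaymath}
\lambda_b=\sigma_b-\sigma_{b^*}.
\end{displaymath}
We regard $b$ as an edge joining $j(b)$ to $j(b^*)$. This makes $J$ the vertex set of a graph, possibly with loops and multiple edges. The graph is connected because $X$ is.

Let $v \in \cV$. For each end $e$ at $v$, choose a complex $W_e$ of finite total rank, concentrated in positive degrees, with a quasi-isomorphism to the reduced chains of $L_e$. Take $W_e=0$ if $L_e$ is a point. Put
\begin{displaymath}
W_v^+=\bigoplus_{e \text{ at } v} W_e, \qquad W_v=W_v^+ \oplus \bigoplus_{b \text{ at } v} \bZ \eta_b,
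\end{displaymath}
where $b$ runs over bridges and $\eta_b$ has degree~0. Sending $\eta_b$ to $\ell_b-\ell_{b^*}$ gives a quasi-isomorphism from $W_v$ to the reduced chains of $L_v$. We give $W_v$ weight~1.

A {\bf $W$-module} is a chain complex $N$ with chain maps $W_v \otimes N \to N$, for $v \in \cV$, such that the actions at distinct vertices commute in the graded sense. Taking the mapping cones of these maps one after another gives a chain complex
\begin{displaymath}
K(N)=\bigotimes_{v \in \cV} (\bZ \oplus W_v[1]) \otimes N.
\end{displaymath}
Its differential is the sum of the tensor product differential and one {\bf cone differential} for each $v$. The latter replaces an element of $W_v[1]$ by $1 \in \bZ$ and lets that element act on $N$. The functor $K$ is exact and preserves quasi-isomorphisms. If $N$ has no homology in degrees $\le i$ then neither does $K(N)$.

The complex $M$ is a $W$-module, with $\eta_b$ acting by $\lambda_b$. By Lemma~\ref{lem:weyl}, the elements of $W_v^+$ act by invariant operators, and all of $W_v$ commutes with the total coaction. Thus $K(M)$ inherits the total coaction.

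\begin{theorem} \label{thm:model}
We have $\rH^i(K(M);\bk) \cong \Gamma^i(X;\bk)$ as graded $\bD$-modules.
\end{theorem}

For one vertex of a graph, the cone used here is the vertex explosion of \cite{adk1}. For one point of a manifold, it is the puncturing sequence of \cite{rw}. We need a version of excision for the proof.

\begin{lemma} \label{lem:excision}
Let $f \colon Y' \to Y$ be a local homeomorphism with $Y$ metrizable. Let $Z \subset Y$ be a closed set, each point of which has exactly one preimage. Then $f$ induces an isomorphism $\rH_*(Y', Y' \setminus f^{-1}(Z)) \to \rH_*(Y, Y \setminus Z)$.
\end{lemma}

\begin{proof}
The map $f^{-1}(Z) \to Z$ is a homeomorphism. Its inverse extends to a section of $f$ over an open neighborhood of $Z$, since a section of a sheaf over a subset of a metrizable space extends to a neighborhood \cite[II.3.3]{godement}. This section is an open embedding. Now apply excision on both sides.
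\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
We proceed in three steps.

{\it Step 1: the map.} For $S \subset \cV$, put $P_S=\prod_{v \in S} cL_v$. Define $\theta_S \colon P_S \times B(U) \to B(X)$ by
\begin{displaymath}
\theta_S((\ell_v,s_v)_{v \in S}, c)=c \cup \{ (\ell_v, \tp_{e(\ell_v)}(c)+1+s_v) \mid v \in S \},
\end{displaymath}
where $e(\ell_v)$ is the end containing $\ell_v$. On the locus $s_v=0$, this is $\theta_{S \setminus v}$ evaluated at $\alpha_{e(\ell_v)}(\ell_v,c)$. Choose a null-homotopy $\kappa$ of $W_v \to \rC_*(cL_v)$ for each $v$. We obtain a chain map $\theta \colon K(M) \to \rC_*(B(X))$ by sending $\bigotimes_{v \in S} w_v[1] \otimes m$ to the image under $\theta_S$ of the shuffle product of the $\kappa(w_v)$ and $m$.

{\it Step 2: $\theta$ is a quasi-isomorphism.} Let $O_k \subset B(X)$ be the open set of configurations containing at most $k$ vertices. Filter the source of $\theta$ by $\# S$ and the target by the $O_k$. Let $o_S \in P_S$ be the product of the cone points. On the $k$th graded pieces, $\theta$ is the composite
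\begin{displaymath}
\bigoplus_{\# S=k} \bigotimes_{v \in S} W_v[1] \otimes M \to \bigoplus_{\# S=k} \rC_*((P_S, P_S \setminus o_S) \times B(U)) \to \rC_*(O_k,O_{k-1}).
\end{displaymath}
The first map is a quasi-isomorphism by the choice of $W_v$ and the Eilenberg--Zilber theorem. For the second, excision lets us restrict to the locus where all $s_v>0$. There the $\theta_S$ are local homeomorphisms to $O_k$, and a configuration containing exactly $k$ vertices has exactly one preimage. Thus Lemma~\ref{lem:excision} applies.

{\it Step 3: transfers.} Let $\cB$ be the quotient of $\coprod_S P_S \times B^{\circ}(U)$ obtained by identifying each locus $s_v=0$ with its image in $P_{S \setminus v} \times B^{\circ}(U)$, as in Step~1. The $\theta_S$ define a map $\Theta \colon \cB \to B(X)$, and $\theta$ factors as
\begin{displaymath}
K(M) \to \rC_*(\cB) \stackrel{\Theta_*}{\to} \rC_*(B(X)).
\end{displaymath}
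Fix $a \ge 0$. Let $p \colon \cB' \to \cB$ be the pull-back of the cover of $B(X)$ on which $a$ points are marked. Define $f \colon \cB' \to \cB$ by deleting the marked cone coordinates, deleting the marked points of $c$, and applying $r$ to what remains of $c$. This respects the identifications, by \eqref{eq:tight}.

The map $K(M) \to \rC_*(\cB)$ intertwines the operator $\partial^{[a]}$ of the total coaction with $f_* p^!$, where $p^!$ is the transfer. This follows as in Lemma~\ref{lem:weyl}. The terms in which a cone coordinate is deleted vanish, because $\kappa(w_v)$ has positive degree.

Finally, compare $\Theta f$ with the map that applies $\Theta p$ and forgets the marked points. They differ only in the heights of points. They give the same equalities and strict inequalities among the heights in each end, and the same points of height $0$ or $\infty$. They are therefore homotopic by linear interpolation. Hence $\theta^*$ commutes with $x^{[a]}$ on cohomology.
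\end{proof}

\section{Stability away from the vertices} \label{s:fg}

The purpose of this section is to prove the following result.

\begin{proposition} \label{prop:fg}
Each $\rH_q(M)=\rH_q(B(U))$ is finitely generated over the polynomial ring on the $\sigma_e$. If $j(e)=j(e')$ then $\sigma_e-\sigma_{e'}$ acts nilpotently on it.
\end{proposition}

The space $U$ is a disjoint union of open intervals and spaces without local cut points, so this is close to the results of \cite{tosteson}. We give a direct proof over $\bZ$. The input is classical stability for Euclidean space \cite{mcduff,segal}: for $m \ge 1$, the stabilization map $\rH_q(B_n(\bR^m)) \to \rH_q(B_{n+1}(\bR^m))$ is an isomorphism for $n \gg q$.

For each maximal simplex $\tau$ of $X$ and each vertex $v$ of $\tau$, choose a point $\ell$ of $L_v$ in the open simplex $\tau^{\circ}$. Put $s_{\tau,v}=\alpha_e(\ell,-)$, where $e$ is the end containing $\ell$. This map adds a point on a ray inside $\tau^{\circ}$. Let $U_0$ be the union of the open maximal simplices. If $U_0 \subset Y \subset U$ then the maps $s_{\tau,v}$ preserve $B(Y)$. They commute up to homotopy, since the rays are disjoint and the new points can slide along them independently. Thus $\rH_q(B(Y))$ is a module over $A=\bZ[s_{\tau,v}]$.

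Call an $A$-module {\bf good} if it is finitely generated and each difference $s_{\tau,v}-s_{\tau,v'}$ acts nilpotently on it. Submodules, quotients, and extensions of good modules are good.

\begin{lemma} \label{lem:base}
Each $\rH_q(B(U_0))$ is good.
\end{lemma}

\begin{proof}
We have $B(U_0)=\prod_{\tau} B(\tau^{\circ})$. After sliding the new point along its ray, $s_{\tau,v}$ involves only the factor $B(\tau^{\circ})$. If $\dim \tau \ge 2$, any two proper rays in $\tau^{\circ}$ are properly homotopic, so $s_{\tau,v}$ is homotopic to the usual stabilization map, whatever $v$ is. If $\dim \tau=1$ the same holds because each $B_n(\tau^{\circ})$ is contractible. The result follows from classical stability and the K\"unneth formula.
\end{proof}

We obtain $U$ from $U_0$ by adding the remaining open simplices of positive dimension one at a time, in order of decreasing dimension. Let $Y \subset Y'=Y \cup \tau^{\circ}$ be one step. Then $\tau^{\circ}$ is closed in $Y'$, and it has a neighborhood in $Y'$ of the form $\tau^{\circ} \times C$, where $C$ is the open cone on the link of $\tau$. This link is nonempty.

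\begin{lemma} \label{lem:step}
If each $\rH_q(B(Y))$ is good then so is each $\rH_q(B(Y'))$.
\end{lemma}

\begin{proof}
Let $O_k \subset B(Y')$ be the open set of configurations with at most $k$ points on $\tau^{\circ}$, so that $O_0=B(Y)$. The generators of $A$, and the homotopies making them commute, preserve each $O_k$. Let $Z_k$ be the pair $(B_k(Y'), B_k(Y') \setminus B_k(\tau^{\circ}))$. We claim that
\begin{equation} \label{eq:step}
\rH_*(O_k,O_{k-1}) \cong \rH_*(Z_k \times B(Y))
\end{equation}
as $A$-modules, where $A$ acts on the right side through $B(Y)$.

Let $\Omega \subset B_k(Y') \times B(Y)$ be the open set of disjoint pairs. It contains $B_k(\tau^{\circ}) \times B(Y)$. The union map $\Omega \to O_k$ is a local homeomorphism, and each point of $O_k \setminus O_{k-1}$ has exactly one preimage. Lemma~\ref{lem:excision} and excision give \eqref{eq:step}. A generator of $A$ lifts to $\Omega$ by giving the new point to the second member of the pair. As a map into $B_k(Y') \times B(Y)$, this lift is homotopic to the action on the second factor, by a homotopy that only changes the height of the new point. This proves the claim.

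By excision, the homology of $Z_k$ can be computed on the configurations in $\tau^{\circ} \times C$ whose $k$ points have distinct projections to $\tau^{\circ}$. These form a bundle over $B_k(\tau^{\circ})$, with fiber pair the $k$th power of $(C, C \setminus o)$, where $o$ is the cone point. Since the link is nonempty, the fiber pair has no homology below degree $k$. The base has the homotopy type of a finite complex. By the Serre spectral sequence, $\rH_q(Z_k)$ is finitely generated, and vanishes for $q<k$.

The K\"unneth formula now shows that $\rH_q(O_k,O_{k-1})$ is good, and vanishes for $k>q$. Hence $\rH_q(B(Y'))=\rH_q(O_{q+1})$ is good.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fg}]
By the two lemmas, $\rH_q(B(U))$ is good. Since each $L_e$ is path connected, $s_{\tau,v}$ acts on it as $\sigma_e$, where $e$ is the end at $v$ that meets $\tau$. This gives finite generation. It also shows that $\sigma_e-\sigma_{e'}$ is nilpotent whenever $e$ and $e'$ meet a common maximal simplex.

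Two maximal simplices that share an edge meet a common end. Any two maximal simplices that meet the same component of $U$ are joined by a chain in which consecutive members share an edge. The second statement follows, since a sum of commuting nilpotent operators is nilpotent.
\end{proof}

\section{The decomposition} \label{s:decomp}

\subsection{Overview}

Fix $i \ge 0$. In \S \ref{ss:trunc} and \S \ref{ss:resolve} we replace $K(M)$ by a complex $\wt{K}$ with the same $\rH^i$. In \S \ref{ss:filt} we filter $\wt{K}$, with one graded piece $C_{\pi}$ for each partition $\pi$ of $J$, and we treat the partition with one block. We treat the other pieces in \S \ref{ss:pieces}, and split the filtration in \S \ref{ss:split}.

\subsection{Truncation} \label{ss:trunc}

For each $j \in J$, choose an end $e$ with $j(e)=j$ and put $y_j=\sigma_e$. This is a system of coordinates on $M$. By Proposition~\ref{prop:fg}, each $\rH_q(M)$ is finitely generated over $\bZ[y_j]$. By Proposition~\ref{prop:dold}, we have $M=\bZ[y_j] \otimes M^{\rho}$, and we can choose $w \ge 1$ such that $\rH_q(M^{\rho})$ vanishes in weights greater than $w$ for all $q \le i$. Let $M^{\rho}_{>w}$ be the part of $M^{\rho}$ in those weights, and put
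\begin{displaymath}
I=\bZ[y_j] \otimes M^{\rho}_{>w}, \qquad \ol{M}=M/I.
\end{displaymath}
Then $I$ is a subcomplex, it is stable under the coaction, and it has no homology in degrees $\le i$.

\begin{lemma} \label{lem:trunc}
Let $\varphi$ be an invariant operator on $M$ of weight $k \ge 0$. Then $\varphi(I) \subset I$. If $k>w$ then $\varphi(M) \subset I$.
\end{lemma}

\begin{proof}
The commutator $[\varphi,y_j]$ is invariant of weight $k+1$. By induction, $\varphi y^a$ is a linear combination of operators $y^{a'} \varphi'$, with $\varphi'$ invariant of weight at least $k$. Such a $\varphi'$ preserves $M^{\rho}$ and raises weights by at least $k$. Both statements follow.
\end{proof}

The lemma applies to the elements of $W_v^+$ and to the operators $\sigma_e-y_{j(e)}$. Thus the $W$-module structure and the $\sigma_e$ descend to $\ol{M}$. Proposition~\ref{prop:fg} remains true for $\ol{M}$, whose homology is a quotient of that of $M$. Since $K(I)$ has no homology in degrees $\le i$, we have an isomorphism of $\bD$-modules
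\begin{equation} \label{eq:trunc}
\rH^i(K(\ol{M});\bk) \cong \rH^i(K(M);\bk).
\end{equation}

Let $u \in W_v^+$, and let $c$ be a multi-index on the set of bridges. Define operators $u_c$ by
\begin{displaymath}
u_0=u, \qquad u_{c+b}=u_c \lambda_b-\lambda_b u_c,
\end{displaymath}
where we write $b$ also for the corresponding unit multi-index. This is well defined since the $\lambda_b$ commute. The operator $u_c$ is invariant of weight $1+|c|$. It vanishes unless $c$ is supported on the bridges at $v$. By Lemma~\ref{lem:trunc},
\begin{equation} \label{eq:order}
u_c=0 \text{ on } \ol{M} \text{ whenever } |c| \ge w.
\end{equation}

\subsection{Making the differences independent} \label{ss:resolve}

The $\lambda_b$ need not form a regular sequence on $\ol{M}$, and so we replace them by variables. For each bridge $b$, let $\mu_b$ be a polynomial variable of degree~0 and let $\xi_b$ be an exterior variable of degree~1, both of weight~1. Let
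\begin{displaymath}
\wt{M}=\bZ[\mu_b] \otimes \Lambda(\xi_b) \otimes \ol{M}
\end{displaymath}
be the Koszul complex with $d \xi_b=\mu_b-\lambda_b$. The operators $\sigma_e$, $\lambda_b$, and $u_c$, and the total coaction, act on $\wt{M}$ through the factor $\ol{M}$. The substitution $\mu_b \mapsto \lambda_b$, $\xi_b \mapsto 0$ defines a quasi-isomorphism $\wt{M} \to \ol{M}$, as one sees by taking the $\mu_b-\lambda_b$ as new variables.

Let $\eta_b$ act on $\wt{M}$ by $\mu_b$. Let $u \in W_v^+$ act by
\begin{displaymath}
\wt{u}=\sum_c u_c \, \partial_{\mu}^{[c]}, \qquad \text{where } \partial_{\mu}^{[c]} \mu^a=\binom{a}{c} \mu^{a-c}.
\end{displaymath}

\begin{lemma}
These formulas make $\wt{M}$ a $W$-module, and $\wt{M} \to \ol{M}$ is a map of $W$-modules. The actions and the map commute with the total coaction.
\end{lemma}

\begin{proof}
Pascal's rule gives
\begin{displaymath}
[\wt{u},\mu_b]=\sum_c u_{c+b} \, \partial_{\mu}^{[c]}=[\wt{u},\lambda_b].
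\end{displaymath}
Thus $\wt{u}$ commutes with $\mu_b-\lambda_b$, and so $W_v \otimes \wt{M} \to \wt{M}$ is a chain map. The action at $v$ involves only operators and variables attached to ends at $v$, so the actions at distinct vertices commute. The identity $u \lambda^a=\sum_c \binom{a}{c} \lambda^{a-c} u_c$ shows that $\wt{M} \to \ol{M}$ intertwines $\wt{u}$ with $u$. It clearly intertwines $\mu_b$ with $\lambda_b$. The last statement holds because $u_c$ and $\lambda_b$ commute with the total coaction.
\end{proof}

Put $\wt{K}=K(\wt{M})$. By Theorem~\ref{thm:model} and \eqref{eq:trunc}, we have an isomorphism of $\bD$-modules
\begin{equation} \label{eq:Ktilde}
\Gamma^i(X;\bk) \cong \rH^i(\wt{K};\bk).
\end{equation}

\subsection{The filtration} \label{ss:filt}

A {\bf state} at $v$ is one of the summands $\bZ$, $\bZ\eta_b[1]$, or $W_v^+[1]$ of $\bZ \oplus W_v[1]$. We denote these by $1$, $\eta_b$, and $+$. A {\bf label} is a pair $(\omega,a)$, where $\omega$ chooses a state $\omega_v$ at each vertex and $a$ is a multi-index on the bridges. As a graded group, $\wt{K}$ is the direct sum over all labels of the groups
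\begin{displaymath}
\Big( \bigotimes_v \omega_v \Big) \otimes \mu^a \otimes \Lambda(\xi_b) \otimes \ol{M}.
\end{displaymath}
Its differential has three kinds of terms:
\begin{enumerate}
\item[(D1)] The differentials of $\ol{M}$ and the $W_v^+$, and the terms $-\lambda_b \, \partial/\partial \xi_b$. These preserve the label.
\item[(D2)] The terms $\mu_b \, \partial/\partial \xi_b$. These raise $a_b$ by one.
\item[(D3)] The cone differentials. The one at $v$ changes the state at $v$ to $1$. It applies $\mu_b$ if the state was $\eta_b$, and applies operators $\wt{u}$ if the state was $+$.
\end{enumerate}
For a bridge $b$ at $v$, put
\begin{displaymath}
n_b(\omega)=\begin{cases}
0 & \text{if $\omega_v=\eta_b$,} \\
w+1 & \text{if $\omega_v=+$,} \\
1 & \text{otherwise.}
\end{cases}
\end{displaymath}
We say that $b$ is {\bf deep} for the label $(\omega,a)$ if $a_b \ge n_b(\omega)$, and {\bf shallow} otherwise.

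\begin{lemma} \label{lem:deep}
A deep bridge remains deep under every term of the differential.
\end{lemma}

\begin{proof}
Let $b$ be a deep bridge at $v$. Only the cone differential at $v$ needs comment. After it is applied the threshold for $b$ is~1. If the state was $\eta_b$ then $a_b$ increases by one, and so is at least~1. If the state was $\eta_{b'}$ with $b' \ne b$ then neither $a_b$ nor the threshold changes. If the state was $+$ then $a_b \ge w+1$, and $a_b$ drops by less than $w$, by \eqref{eq:order}.
\end{proof}

For a set $R$ of bridges, let $\pi(R)$ be the partition of $J$ into the components of the graph with edge set $R$. The {\bf partition of a label} is $\pi(R)$, where $R$ is its set of shallow bridges. By Lemma~\ref{lem:deep}, the differential can only refine this partition.

Totally order the partitions of $J$ so that each one comes after all of its proper refinements. The partition with one block, which we denote by $\pi_{\mathrm{top}}$, comes last. Let $F_{\le \pi}$ and $F_{<\pi}$ be the sums of the summands of $\wt{K}$ whose partition is $\le \pi$ and $<\pi$, respectively. These are subcomplexes, and they are stable under the total coaction. Put
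\begin{displaymath}
C_{\pi}=F_{\le \pi}/F_{<\pi}.
\end{displaymath}

For a set $R$ of bridges, let $M_R=\Lambda(\xi_b)_{b \in R} \otimes \ol{M}$ be the Koszul complex with $d\xi_b=-\lambda_b$. We call a chain complex {\bf elementary of type $\pi$} if it has the form $P \otimes M_R$, where $\pi(R)=\pi$ and $P$ is a chain complex of finite total rank. The $\sigma_e$ and the total coaction act on such a complex by chain maps.

\begin{lemma} \label{lem:elem}
Let $N$ be elementary of type $\pi$. For each block $\beta$ of $\pi$, choose an end $e_{\beta}$ with $j(e_{\beta}) \in \beta$. Then each $\rH_q(N)$ is finitely generated over $\bZ[\sigma_{e_{\beta}}]_{\beta \in \pi}$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:fg}, the module $\rH_q(N)$ is finitely generated over the ring of all $\sigma_e$, and $\sigma_e-\sigma_{e'}$ acts nilpotently on it when $j(e)=j(e')$. For $b \in R$, the operator $\lambda_b$ is null-homotopic on $N$. Thus $\sigma_e-\sigma_{e_{\beta}}$ acts nilpotently on $\rH_q(N)$ whenever $j(e) \in \beta$. The result follows.
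\end{proof}

\begin{lemma} \label{lem:devissage}
The complex $C_{\pi}$ has a finite filtration by sums of labeled summands, each graded piece of which maps quasi-isomorphically to an elementary complex of type $\pi$. These maps commute with the $\sigma_e$ and with the total coaction.
\end{lemma}

\begin{proof}
Filter first by the number of vertices whose state is not $1$. On the graded pieces the terms (D3) vanish, so we may fix $\omega$. The vector with entries $\min(a_b,n_b(\omega))$ takes finitely many values, and the remaining terms can only increase its entries. Filter by this vector, using any total order that extends the product order.

In a graded piece, the set $R$ of shallow bridges is fixed, and so are the exponents $a_b$ for $b \in R$. The exponents for $b \notin R$ range over all integers $\ge n_b(\omega)$. Up to a shift of weights, the piece is therefore
\begin{displaymath}
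\Big( \bigotimes_v \omega_v \Big) \otimes \bZ[\mu_b]_{b \notin R} \otimes \Lambda(\xi_b)_{b \notin R} \otimes M_R,
\end{displaymath}
with $d\xi_b=\mu_b-\lambda_b$ for $b \notin R$. The substitution $\mu_b \mapsto \lambda_b$, $\xi_b \mapsto 0$ for $b \notin R$ is the required quasi-isomorphism.
\end{proof}

\begin{proposition} \label{prop:top}
The $\bD$-module $\rH^q(C_{\pi_{\mathrm{top}}};\bk)$ is finitely presented for all $q$.
\end{proposition}

\begin{proof}
Let $N$ be elementary of type $\pi_{\mathrm{top}}$. Any one $\sigma_e$ is a coordinate for the total coaction on $N$. By Lemma~\ref{lem:elem} and Proposition~\ref{prop:dold}(b), each $\rH^q(N;\bk)$ has the form $V \otimes_{\bk} \bD$ with $V$ finitely generated, and so is finitely presented. The result now follows from Lemma~\ref{lem:devissage}, the long exact sequences in cohomology, and Theorem~\ref{thm:coh}.
\end{proof}

\subsection{Partitions with several blocks} \label{ss:pieces}

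Fix a partition $\pi \ne \pi_{\mathrm{top}}$. Call a bridge {\bf crossing} if it joins two different blocks of $\pi$, and call a vertex {\bf crossing} if it carries a crossing bridge. Thus a vertex is crossing exactly when its ends do not all lie in one block. Every crossing bridge is deep for every label occurring in $C_{\pi}$.

Choose a crossing bridge $b_v$ at each crossing vertex $v$. Call a label {\bf removable} if $\omega_v \in \{1, \eta_{b_v}\}$ for some crossing vertex $v$. The removable labels span a subcomplex of $\wt{K}$. Let $C'_{\pi}$ be the quotient of $C_{\pi}$ by its summands with removable labels.

\begin{lemma} \label{lem:cancel}
The map $C_{\pi} \to C'_{\pi}$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Form the quotient one crossing vertex at a time. The kernel at the step for $v$ is the mapping cone of $\mu_{b_v}$, regarded as a map from the part with $\omega_v=\eta_{b_v}$ to the part with $\omega_v=1$. Since $b_v$ must be deep, its exponent ranges over all integers $\ge 0$ in the first part and all integers $\ge 1$ in the second. The thresholds of the other bridges are the same in both parts. Thus this map is bijective, and the kernel is acyclic.
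\end{proof}

On $C'_{\pi}$ the cone differentials at crossing vertices vanish. It follows that $\sigma_e$ is a chain map of $C'_{\pi}$ for every end $e$ at a crossing vertex, and that $\mu_b$ is a chain map for every crossing bridge $b$.

\begin{proposition} \label{prop:free}
Suppose $\pi$ has $d+1 \ge 2$ blocks.
\begin{enumerate}
\item[(a)] We have $\rH^i(C_{\pi};\bk) \cong V_{\pi} \otimes_{\bk} \bD[z_1, \ldots, z_d]$ for a finitely generated graded $\bk$-module $V_{\pi}$.
\item[(b)] If $b$ is a crossing bridge then $\mu_b$ is injective on $\rH_*(C'_{\pi};A)$ for every abelian group $A$.
\item[(c)] If $V_{\pi} \ne 0$ then $d+1 \le \delta_i(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We construct a $\pi$-coaction on $C'_{\pi}$ and a system of coordinates for it. Let $E \subset C'_{\pi}$ be the sum of the summands with $a_b=n_b(\omega)$ for every crossing bridge $b$. As a graded group,
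\begin{displaymath}
C'_{\pi}=\bZ[\mu_b]_{b \text{ crossing}} \otimes E.
\end{displaymath}
The differential never changes the state at a crossing vertex. It therefore has the form
\begin{displaymath}
1 \otimes d_E+\sum_{b \text{ crossing}} (\mu_b-\lambda_b) \, \partial/\partial \xi_b.
\end{displaymath}
Here $d_E$ acts on the factor $\ol{M}$ only through its differential, the operators $u_c$, and the $\lambda_b$ for non-crossing $b$. All of these commute with $\rho_{\pi}$.

For a crossing bridge $b$, let $\beta(b)$ and $\beta'(b)$ be the blocks containing $j(b)$ and $j(b^*)$. Let $\rho_{\pi}$ act on $E$ through $\ol{M}$, and extend it to $C'_{\pi}$ by the substitution
\begin{displaymath}
\mu_b \mapsto \mu_b+t_{\beta(b)}-t_{\beta'(b)}
\end{displaymath}
on the first tensor factor. Then $\mu_b-\lambda_b$ is invariant for every crossing $b$, so $\rho_{\pi}$ commutes with the differential. It is thus a $\pi$-coaction on $C'_{\pi}$. Its total coaction is the one we already have.

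Since the graph of bridges is connected, each block $\beta$ meets a crossing bridge. We can therefore choose an end $e_{\beta}$ at a crossing vertex with $j(e_{\beta}) \in \beta$. The chain maps $y_{\beta}=\sigma_{e_{\beta}}$ form a system of coordinates on $C'_{\pi}$.

The filtration of Lemma~\ref{lem:devissage} passes to $C'_{\pi}$, where it simply omits the removable $\omega$, and it is preserved by the $y_{\beta}$. By Lemma~\ref{lem:elem}, each $\rH_q(C'_{\pi})$ is finitely generated over $\bZ[y_{\beta}]$. Now (a) follows from Proposition~\ref{prop:dold}(b) and Lemma~\ref{lem:cancel}, and (b) follows from Proposition~\ref{prop:dold}(c).

It remains to prove (c). In $C'_{\pi}$, the state at each crossing vertex has degree at least~1. Thus $\rH^i(C'_{\pi};\bk)=0$ if there are more than $i$ crossing vertices. If a crossing vertex is bivalent then its only nonzero states are $1$ and $\eta_{b_v}$, and so $C'_{\pi}=0$. Finally, deleting the crossing vertices from $X$ leaves at least $d+1$ components, since every other vertex has all of its ends in one block.
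\end{proof}

\subsection{Splitting the filtration} \label{ss:split}

We keep the notation of \S \ref{ss:pieces}, and consider the short exact sequence of chain complexes
\begin{equation} \label{eq:ses}
0 \to C_{\pi} \to \wt{K}/F_{<\pi} \to \wt{K}/F_{\le \pi} \to 0.
\end{equation}
The next lemma is the key step.

\begin{lemma} \label{lem:inject}
The map $\rH_*(C_{\pi};A) \to \rH_*(\wt{K}/F_{<\pi};A)$ is injective for every abelian group $A$.
\end{lemma}

\begin{proof}
Let $Q$ be the quotient of $\wt{K}/F_{<\pi}$ by its summands with removable labels. It contains $C'_{\pi}$ as a subcomplex. Let $b$ be a crossing bridge. Multiplication by $\mu_b$ preserves states and keeps deep bridges deep, so it descends to $Q$. It commutes with every term of the differential except the cone differential at its own vertex, and that term vanishes on $Q$. Thus $\mu_b$ is a chain map of $Q$.

Let $\mu$ be the product of the $\mu_b^{w+1}$ over all crossing bridges. After multiplying any summand by $\mu$, all crossing bridges are deep, and so the partition of the new label refines $\pi$. If it is a proper refinement then the summand vanishes in $Q$. Hence $\mu$ defines a chain map $Q \to C'_{\pi}$. The composite
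\begin{displaymath}
C_{\pi} \to \wt{K}/F_{<\pi} \to Q \stackrel{\mu}{\to} C'_{\pi}
\end{displaymath}
is the projection $C_{\pi} \to C'_{\pi}$ followed by multiplication by $\mu$. It is injective on homology with coefficients in $A$, by Lemma~\ref{lem:cancel} and Proposition~\ref{prop:free}(b). The same is therefore true of the first map.
\end{proof}

\begin{lemma} \label{lem:split}
We have $\rH^i(\wt{K}/F_{<\pi};\bk) \cong \rH^i(\wt{K}/F_{\le \pi};\bk) \oplus \rH^i(C_{\pi};\bk)$ as graded $\bD$-modules.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:elem} and~\ref{lem:devissage}, the homology of each term of \eqref{eq:ses} is finitely generated in each degree and weight. By Lemma~\ref{lem:inject}, the map $\rH_q(C_{\pi}) \to \rH_q(\wt{K}/F_{<\pi})$ is injective. It remains so after tensoring with $\bZ/m$, for any $m$, because $\rH_q(C_{\pi}) \otimes \bZ/m$ embeds in $\rH_q(C_{\pi};\bZ/m)$. Its image is thus a pure subgroup, and hence a direct summand, in each weight.

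Choose a section of $\rH_*(\wt{K}/F_{<\pi}) \to \rH_*(\wt{K}/F_{\le \pi})$. Any map between the homologies of complexes of free abelian groups is induced by a chain map, so we obtain a quasi-isomorphism
\begin{displaymath}
C_{\pi} \oplus \wt{K}/F_{\le \pi} \to \wt{K}/F_{<\pi}
\end{displaymath}
extending the inclusion of $C_{\pi}$. It is a homotopy equivalence. It follows that the sequence of $\bD$-modules
\begin{displaymath}
0 \to \rH^i(\wt{K}/F_{\le \pi};\bk) \to \rH^i(\wt{K}/F_{<\pi};\bk) \to \rH^i(C_{\pi};\bk) \to 0
\end{displaymath}
is exact, and has a graded $\bk$-linear splitting. By Proposition~\ref{prop:free}(a), the last term is $V \otimes_{\bk} \bD$, where $V=V_{\pi}[z_1, \ldots, z_d]$. Restricting the splitting to $V$ and extending it $\bD$-linearly gives a $\bD$-linear splitting.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:split} to each $\pi \ne \pi_{\mathrm{top}}$ in turn. Together with \eqref{eq:Ktilde}, this gives
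\begin{displaymath}
\Gamma^i(X;\bk) \cong \bigoplus_{\pi} \rH^i(C_{\pi};\bk).
\end{displaymath}
Let $T$ be the summand for $\pi_{\mathrm{top}}$, and let $V_d$ be the sum of the $V_{\pi}$ over the partitions with $d+1$ blocks. The theorem follows from Propositions~\ref{prop:top} and~\ref{prop:free}.
\end{proof}

\section{Consequences for torsion} \label{s:conseq}

\subsection{Proofs of the remaining results}

Let $V$ be a finitely generated graded $\bk$-module. For $n \gg 0$, the weight $n$ piece of $V \otimes_{\bk} \bD[z_1, \ldots, z_d]$ is
\begin{equation} \label{eq:poly}
\bigoplus_m V_m^{\oplus \binom{n-m+d}{d}},
\end{equation}
where in this formula $V_m$ is the weight $m$ piece of $V$.

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Take $\bk=\bZ$ in Theorem~\ref{thm:main}. Apply Proposition~\ref{prop:smith} to $T$, and apply \eqref{eq:poly} to the other summands. The statement for homology follows, since $\rH_i$ has the same rank as $\rH^i$ and the same torsion as $\rH^{i+1}$.
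\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
Again take $\bk=\bZ$. The summands other than $T$ become free over $\bQ[x]$ after tensoring with $\bQ$, and their torsion subgroups are killed by a single positive integer. Thus the $x$-power torsion of $\Gamma^i(X;\bQ)$ is that of $T \otimes \bQ$, which is finite dimensional. Proposition~\ref{prop:binomial} gives the required homomorphisms, after enlarging $c$.

Statement (a) follows because each $\binom{n-a_l}{b_l}$ divides $n(n-1) \cdots (n-a+1)$. For (b), note that $x$ is injective exactly when the sum over $l$ is empty, and that each $\binom{n-a_l}{b_l}$ tends to infinity with $n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:primes}]
(a) By the universal coefficient theorem, $\beta_i(n;p)-\beta_i(n;0)$ is the total number of cyclic summands in the $p$-primary torsion of $\rH^i(B_n(X);\bZ)$ and $\rH^{i+1}(B_n(X);\bZ)$. Apply Theorem~\ref{thm:torsion} in these two degrees. For large $n$ and $p$, the difference is the number of indices $l$, in either degree, such that $p$ divides $\binom{n-a_l}{b_l}$. Both assertions follow.

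(b) Take $\bk=\bF_p$ in Theorem~\ref{thm:main}. By \eqref{eq:poly}, the summands other than $T$ contribute a polynomial. For $n \gg 0$, the space $T_n$ is the cokernel of a matrix of fixed size whose entries are multiples of binomial coefficients $\binom{n-u}{v}$. Modulo $p$, these are periodic in $n$ with period a power of $p$.
\end{proof}

\subsection{Complements}

The polynomial summands can occur even when $X$ has no one-dimensional part.

\begin{example} \label{ex:wedge}
Let $X=S^2 \vee S^2$ and take $i=2$. Then $J$ has two elements, and there is one bridge, at the wedge point $v$. The link of $v$ is two circles, so we can take $W_v^+=\bZ^2$ in degree~1. Let $\pi$ be the partition with two blocks. In $C'_{\pi}$ the state at $v$ must be $+$. Thus $C'_{\pi}$ starts in degree~2, where its homology is a weight shift of
\begin{displaymath}
\bZ^2 \otimes \rH_0(\ol{M})=\bZ^2 \otimes \bZ[y_1,y_2].
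\end{displaymath}
Hence $V_1$ has rank~2, and $\rH^2(B_n(X);\bZ)$ has rank $2n+O(1)$.
\end{example}

\begin{remark} \label{rmk:variety}
Let $Y$ be a connected space of positive dimension of the form $Z \setminus Z'$, where $Z$ is a finite simplicial complex and $Z'$ is a subcomplex. After subdividing, there is a simplicial map $f \colon Z \to [0,1]$ with $f^{-1}(0)=Z'$, and $f^{-1}((0,1))$ is a product with $(0,1)$. The inclusion of the compact polyhedron $X=f^{-1}([1/2,1])$ into $Y$ is then an isotopy equivalence, so $\Gamma^i(Y;\bk) \cong \Gamma^i(X;\bk)$ as $\bD$-modules. Our results therefore hold for $Y$, with $\delta_i$ computed in a triangulation of $X$. By semialgebraic triangulation, this includes all connected real and complex algebraic varieties of positive dimension.
\end{remark}

\section{Open problems} \label{s:prob}

\begin{enumerate}
\item Our proof does not give explicit values for $a$ and $c$ in Theorem~\ref{thm:torsion}, or for the range in which Theorem~\ref{thm:formula} holds. Can $a$ and this range be bounded linearly in $i$, independently of $X$?
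\item For which $X$ does $x$ fail to be injective on some $\Gamma^i(X;\bQ)$? By Theorem~\ref{thm:torsion}, these are exactly the complexes whose configuration spaces have torsion of unbounded exponent in a fixed degree.
\item Can one of the exponents $b_l$ exceed~1?
\item The modules $V_d$ depend on the choice of $w$. Is there a canonical structure on $\Gamma^i(X;\bk)$, natural for embeddings of complexes, from which Theorem~\ref{thm:main} follows?
\end{enumerate}

\end{document}
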